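\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\Mc{\mathcal M}\def\Nc{\mathcal N}\def\Dc{\mathcal D}\def\Sc{\mathcal S}
\def\Hc{\mathcal H}\def\Pc{\mathcal P}\def\Gc{\mathcal G}
\def\Lb{\mathbf L}\def\dd{\mathbf d}\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\fb{\mathsf b}\def\fs{\mathsf s}\def\fc{\mathsf c}\def\ft{\mathsf t}
\def\fa{\mathfrak a}\def\vr{v^{\mathrm{rel}}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ent}{Ent}

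\title{A comparison principle for superprocesses with controlled branching rate and volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the HJB equation of a superprocess whose drift, volatility, growth rate and branching rate are all controlled. This is a fully nonlinear second-order equation in the space of finite measures, driven by a noise that is white in space. We prove the comparison principle for semicontinuous viscosity solutions in every dimension. The drift, the volatility, the growth rate and the costs may depend on the whole population. The volatility is uniformly elliptic, and the branching rate is the product of a function of the position and a function of the action. It follows that the value function is the unique viscosity solution, that feedback and relaxed controls have the same value, and that this value is the limit of the optimal values of controlled branching particle systems. The proof rests on a coupling in which two controlled populations explore the same genealogical tree, one slightly ahead of the other.
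\end{abstract}

\noindent{\small\textbf{MSC Classification:} 93E20, 49L25, 60J68, 35R15, 60J80}

\noindent{\small\textbf{Keywords:} Stochastic control, superprocesses, Hamilton--Jacobi--Bellman equation, viscosity solutions, comparison principle}

\section{Introduction}

Superprocesses describe large populations whose members move in space and reproduce on a fast time scale \citep[see, e.g.,][]{Dawson,Perkins}. Unlike mean field limits, they remain random. Births and deaths leave behind a noise that is white in space, with variance proportional to the local mass. \citet{Ocello} introduced their controlled version as a model for the optimization of large critical branching populations. After the addition of a growth rate $c$, the associated Hamilton--Jacobi--Bellman (HJB) equation reads
\begin{equation}\label{eq:intro}
\partial_t v+\int_{\R^d}\min_{a\in A}\Big\{b\cdot D_x\delta_\lambda v+\tfrac12\Tr(\sigma\sigma^\top D^2_x\delta_\lambda v)+c\,\delta_\lambda v+\tfrac12\gamma\,\delta^2_\lambda v(x,x)+\psi\Big\}\lambda(dx)=0 .
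\end{equation}
That paper gives a verification theorem for smooth solutions and solves an exponential example. It leaves open whether the value function is a viscosity solution and whether a comparison principle holds. A related question is whether the \emph{optimal values} of the particle systems converge to that of the superprocess, as they must if the model is to serve its purpose.

In this article we answer these questions positively, in every dimension, when $\sigma\sigma^\top$ is uniformly elliptic and the branching rate has the form $\gamma_0(x)\gamma_1(a)>0$. All four coefficients are controlled. The coefficients $b,\sigma,c$ and the costs depend on the population, and the costs are merely continuous. Branching rates of the general form $\gamma(x,\lambda,a)$ are not covered.

The difficulty comes from the term $\gamma\,\delta^2_\lambda v(x,x)$. \citet{Li} proves, on the line, that a continuous value function is a viscosity solution, and obtains uniqueness when this term is absent. The term is also absent from the comparison principle on finite measures of \citet{EHLT}, which concerns McKean--Vlasov branching diffusions. The results of \citet{Claisse} and \citet{Ocello26} deal with finitely many particles. On the Wasserstein space, comparison is known for several classes of second-order equations \citep[see, e.g.,][]{BEZ,DJS,BCEQTZ}, in which a common Brownian motion transports the mass. \citet{Cox} treat controlled measure-valued martingales by reduction to finitely supported measures, which a diffusive spatial motion does not preserve. \citet{DMS} study HJB equations driven by the Dirichlet--Ferguson Laplacian in a Sobolev framework. The Hilbert space theory \citep{FGS} asks for a Lipschitz diffusion coefficient, whereas ours is the square root of a possibly singular measure. To our knowledge, comparison for \eqref{eq:intro} was not known even for super-Brownian motion with a branching rate chosen in an interval.

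We do not double the variables. The proof passes through the particle systems, in three steps.

First, we average the value function of a particle system over a Poisson sample of the measure. Up to small errors, this gives a smooth subsolution of \eqref{eq:intro}, and it settles the comparison with supersolutions. The Poisson relation between branching particles and superprocesses is classical \citep[see, e.g.,][]{KR}. In mean field control, \citet{Cosso} average particle value functions against product measures. The perturbation and mollification that we use go back to \citet{Krylov00}, and the resulting dual formula is of the type found by \citet{FV}.

Second, we show that finitely many actions, revised only on a fixed time grid, are nearly optimal \emph{uniformly in the number of particles}. This is the central step. The usual stability estimate is not available, because a change in the branching rate changes the genealogy. We therefore fix one genealogical tree and read the branching rate as the speed at which a particle climbs it. Time changes along genealogies appear, without control, in \citet{DS}. We then let a second population climb the same tree. It takes one step at maximal speed, and afterwards plays on each line of descent the average action that the first population used during the previous step. It thus stays ahead, so it always holds the information that its strategy requires.

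Third, a strategy of this kind gives different actions to particles at the same place, which the equation does not see. We show that viscosity subsolutions nevertheless respect such strategies. The argument combines an entropic regularization with Krylov's estimate, and this is where ellipticity matters.

The paper is organized as follows. Section \ref{sec:setup} lists the assumptions, and Section \ref{sec:proc} defines the controlled processes. Section \ref{sec:control} states the main theorems and shows that ellipticity cannot simply be dropped. Section \ref{sec:steps} states the three steps above. The proofs are in Appendix \ref{app:proofs}, and three technical lemmas are proved in Appendix \ref{app:tech}.

\section{Model setup}\label{sec:setup}

Fix $T>0$ and $d\ge1$. Let $\Mc$ be the space of finite positive measures on $\R^d$, with the weak topology. We write $\la f,\lambda\ra=\int f\,d\lambda$ and $|\lambda|=\la1,\lambda\ra$, and we use the distance
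\[
\dd(\lambda,\lambda')=\sup\{\la f,\lambda-\lambda'\ra:\ |f|\le1,\ \mathrm{Lip}(f)\le1\}.
\]
Let $\Nc^n$ be the set of measures $\frac1n\sum_{i=1}^N\delta_{x_i}$, $N\ge0$. A function has \emph{polynomial growth} if its absolute value is at most $C(1+|\lambda|)^p$ for some $C$ and $p$, uniformly in its other arguments.

\paragraph{Model parameters}
The action set $A$ is a compact metric space. The drift $b$, the volatility $\sigma$, the growth rate $c$ and the running cost $\psi$ are defined on $\R^d\times\Mc\times A$, with values in $\R^d$, $\R^{d\times d}$, $\R$ and $\R$. The terminal cost $\Psi$ is defined on $\Mc$.

\begin{Assumption}\label{ass}
\begin{enumerate}[(i)]
\item $b,\sigma,c$ are bounded and continuous, and $b,\sigma$ are Lipschitz in $(x,\lambda)$, uniformly in $a$.
\item $\psi$ and $\Psi$ are continuous with polynomial growth.
\item The branching rate is $\gamma(x,a)=\gamma_0(x)\gamma_1(a)$, where $\gamma_0\in C^2_b(\R^d)$, $\inf\gamma_0>0$, and $\gamma_1$ is continuous and positive.
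\item $\sigma\sigma^\top\ge\kappa I_d$ for some $\kappa>0$.
\end{enumerate}
\end{Assumption}

The distance used by \citet{Ocello} is bounded by a multiple of $\dd$, so the Lipschitz condition of that paper implies ours. With the coefficients evaluated at $(x,\lambda,a)$, we set
\[
L^{\lambda,a}f(x)=b\cdot Df(x)+\tfrac12\Tr(\sigma\sigma^\top D^2f(x))+cf(x).
\]

\paragraph{Test functions}
A \emph{cylindrical function} has the form $\phi(t,\lambda)=F(t,\la f,\lambda\ra)$, with $f\in C^2_b(\R^d;\R^\ell)$ and $F\in C^{1,2}([0,T]\times\R^\ell)$ for some $\ell$. Its linear derivatives are $\delta_\lambda\phi(x)=DF\cdot f(x)$ and $\delta^2_\lambda\phi(x,y)=f(x)^\top D^2F\,f(y)$. Let $\Dc$ be the set of cylindrical functions for which $\phi$, $\partial_t\phi$, $\delta^2_\lambda\phi$, $\delta_\lambda\phi$ and the first two $x$-derivatives of $\delta_\lambda\phi$ have polynomial growth. Define
\[
\Lb\phi(t,x,\lambda,a)=L^{\lambda,a}\delta_\lambda\phi(t,\lambda,\cdot)(x)+\tfrac12\gamma(x,a)\,\delta^2_\lambda\phi(t,\lambda,x,x).
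\]

\paragraph{Lyapunov functions}
For $R\ge1$, let $\zeta_R(x)=(1+|x|^2)/(R^2+|x|^2)$. Then $\zeta_R\ge\frac12$ on $\{|x|\ge R\}$, $\zeta_R\downarrow0$ as $R\to\infty$, and $|D\zeta_R|+|D^2\zeta_R|\le C\zeta_R$. Let $W$ be one of the functions
\[
(1+|\lambda|)^p\ \ (p\in\mathbb N),\qquad \la\zeta_R,\lambda\ra,\qquad W_R(\lambda):=\la\zeta_R,\lambda\ra(1+|\lambda|).
\]
A direct computation gives a constant $K$, independent of $R$, such that $\widehat W=e^{K(T-t)}W$ satisfies
\begin{equation}\label{eq:lyap}
\partial_t\widehat W+\int\max_{a\in A}|\Lb\widehat W|\,d\lambda\le-W .
\end{equation}

\section{The controlled superprocesses}\label{sec:proc}

We use the weak formulation throughout, so the filtered probability space is part of the control.

\paragraph{Controlled $n$-rescaled branching diffusion processes}
We always take $n$ so large that the death rate below is at least $n\gamma/4$.

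\begin{Definition}
An \emph{$n$-particle system} started from $(t,\lambda)\in[0,T]\times\Nc^n$ is a process $\mu_s=\frac1n\sum_{i\in I_s}\delta_{x^i_s}$ with $\mu_t=\lambda$, in which each particle has a predictable action $a^i_s\in A$. Particle $i$ solves
\[
dx^i_s=b(x^i_s,\mu_s,a^i_s)\,ds+\sigma(x^i_s,\mu_s,a^i_s)\,dB^i_s,
\]
where the $B^i$ are independent Brownian motions. It splits into two particles at its current position with intensity $\frac n2\gamma(x^i_s,a^i_s)$, and it dies with intensity $\frac n2\gamma(x^i_s,a^i_s)-c(x^i_s,\mu_s,a^i_s)$. No two events are simultaneous.

The control is \emph{$h$-simple} if, at each of the times $t,t+h,t+2h,\dots$, every living particle receives an action that it and its descendants keep until the next such time. It is \emph{simple} if it is $h$-simple for some $h>0$.
\end{Definition}

Before the birth of particle $i$, a quantity indexed by $i$ refers to its ancestor. The \emph{occupation measure} is $\Gamma(ds,dx,da)=ds\,\frac1n\sum_{i\in I_s}\delta_{(x^i_s,a^i_s)}(dx,da)$ on $[t,T]\times\R^d\times A$.

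\paragraph{Controlled superprocesses}
The limiting objects are defined by a martingale problem.

\begin{Definition}
A \emph{relaxed controlled superprocess} started from $(t,\lambda)$ is a continuous adapted $\Mc$-valued process $\mu$ with $\mu_t=\lambda$, together with a predictable probability kernel $q_s(x,da)$, such that
\[
\phi(s,\mu_s)-\int_t^s\Big(\partial_t\phi(r,\mu_r)+\iint\Lb\phi(r,x,\mu_r,a)\,q_r(x,da)\mu_r(dx)\Big)dr
\]
is a local martingale for every $\phi\in\Dc$. Its occupation measure is $\Gamma=ds\,\mu_s(dx)q_s(x,da)$. It is a \emph{feedback controlled superprocess} if $q_s(x,\cdot)=\delta_{\alpha_s(x)}$, with $\alpha$ predictable for the filtration of $\mu$.
\end{Definition}

For $c=0$, the feedback controlled superprocesses are those of \citet{Ocello}. We do not assume existence or uniqueness for a given measurable $\alpha$. For all these processes, the cost is
\[
J=\E\big[\Gamma[\psi]+\Psi(\mu_T)\big],\qquad\text{where }\ \Gamma[\psi]=\int\psi(x,\mu_s,a)\,\Gamma(ds,dx,da).
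\]

\begin{Lemma}\label{lem:comp}
Assume only that the coefficients are bounded and continuous. Every process above satisfies $\E\sup_s(1+|\mu_s|)^p\le C_p(1+|\lambda|)^p$ for all $p\geq1$.

Let $(\mu^j,\Gamma^j)$ be relaxed controlled superprocesses, or $n_j$-particle systems with $n_j\to\infty$, started from $(t_j,\lambda_j)\to(t,\lambda)$. Then the sequence is tight, and each limit point is a relaxed controlled superprocess started from $(t,\lambda)$. Along a convergent subsequence, all continuous costs of polynomial growth converge.
\end{Lemma}

The proof is recalled in Appendix \ref{app:tech}.

\begin{Remark}\label{rem:occ}
A limit path is continuous, so it is determined by its occupation measure. Hence two sequences as in Lemma \ref{lem:comp} have asymptotically equal costs whenever their occupation measures have the same limit law along every convergent subsequence.
\end{Remark}

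\section{The control problem}\label{sec:control}

Let $v(t,\lambda)$, $\vr(t,\lambda)$ and $v^n(t,\lambda)$ be the infima of $J$ over feedback controlled superprocesses, relaxed controlled superprocesses and $n$-particle systems started from $(t,\lambda)$. By Lemma \ref{lem:comp}, $\vr$ has polynomial growth and its infimum is attained.

\subsection{HJB equation}

Put $\Hc\phi(t,\lambda)=\int\min_{a\in A}\{\Lb\phi(t,x,\lambda,a)+\psi(x,\lambda,a)\}\,\lambda(dx)$. Equation \eqref{eq:intro} becomes
\begin{equation}\label{eq:hjb}
\partial_tv+\Hc v=0\ \text{ on }[0,T)\times\Mc,\qquad v(T,\cdot)=\Psi .
\end{equation}

\begin{Definition}
An upper semicontinuous function $u$ on $[0,T]\times\Mc$, of polynomial growth, is a \emph{viscosity subsolution} if $u(T,\cdot)\le\Psi$ and if $\partial_t\phi+\Hc\phi\ge0$ at every local maximum of $u-\phi$ in $[0,T)\times\Mc$, for every $\phi\in\Dc$. A \emph{viscosity supersolution} is defined in the same way, with lower semicontinuity, local minima and reversed inequalities. A \emph{viscosity solution} is both.
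\end{Definition}

Since the extrema are local, any cylindrical function can serve as a test function after truncation. We denote by $\Sc$ the set of \emph{smooth subsolutions}, that is, of $V\in\Dc$ with $\partial_tV+\Hc V\ge0$ everywhere and $V(T,\cdot)\le\Psi$. Our main results hold under Assumption \ref{ass}.

\begin{Theorem}[Comparison principle]\label{thm:comp}
If $u$ is a viscosity subsolution and $w$ a viscosity supersolution of \eqref{eq:hjb}, then $u\le\vr\le w$ on $[0,T]\times\Mc$.
\end{Theorem}

\begin{Theorem}[Characterization of the value]\label{thm:value}
We have $v=\vr=\sup_{V\in\Sc}V$. This function is continuous, and it is the unique viscosity solution of \eqref{eq:hjb}. The value $v$ is unchanged if the feedback controls are required to be piecewise constant in time and space.
\end{Theorem}

\begin{Theorem}[Particle limit]\label{thm:limit}
If $\lambda_n\in\Nc^n$ and $(t_n,\lambda_n)\to(t,\lambda)$, then $v^n(t_n,\lambda_n)\to v(t,\lambda)$. Every limit point of a sequence of asymptotically optimal particle systems is an optimal relaxed controlled superprocess.
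\end{Theorem}

These theorems are proved in Appendices \ref{app:comp} and \ref{app:value}.

\subsection{Example without ellipticity}

Theorem \ref{thm:comp} fails if Assumption \ref{ass}(iv) is removed. Take $d=1$, $A=[-1,1]$, $b=a$, $\gamma=1$, $\sigma=c=\psi=0$, and
\[
\Psi(\lambda)=-\iint(|x-y|\wedge1)\,\lambda(dx)\lambda(dy).
\]
Let $u=0$ on the closed set of measures $m\delta_x$, $m\ge0$, and let $u=-e^{K(T-t)}(1+|\lambda|)^2$ elsewhere. Off this set, $u$ is a subsolution by \eqref{eq:lyap}. If $u-\phi$ has a local maximum at $(t,m\delta_x)$, then $(s,m',y)\mapsto\phi(s,m'\delta_y)$ has a local minimum at $(t,m,x)$. This gives $\partial_t\phi\ge0$, $mD_x\delta_\lambda\phi(x)=0$ and $m\,\delta^2_\lambda\phi(x,x)\ge0$. So $u$ is a viscosity subsolution.

On the other hand, $\vr$ is a viscosity supersolution, because Proposition \ref{prop:P} and Step 3 of Appendix \ref{app:value} do not use ellipticity. Sending half of the mass to the left and half to the right gives $\vr(0,\delta_0)<0=u(0,\delta_0)$.

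\section{Comparison through branching particles}\label{sec:steps}

\paragraph{Two reductions}
The change of variable $\lambda=\gamma_0\tilde\lambda$ is bi-Lipschitz on $\Mc$ and preserves $\Dc$. It maps \eqref{eq:hjb} and the relaxed control problem to those with the same $\sigma$ and with
\[
\tilde b=b-\sigma\sigma^\top D\log\gamma_0,\qquad\tilde c=\gamma_0L^{\lambda,a}(1/\gamma_0),\qquad\tilde\gamma=\gamma_1,\qquad\tilde\psi=\gamma_0\psi .
\]
Next, replace $A$ by the set $\Pc(A)$ of probability measures on $A$, and extend $b,\sigma\sigma^\top,c,\gamma,\psi$ by integration. Take for $\sigma$ the symmetric square root, which is Lipschitz by ellipticity. This changes neither $\Hc$ nor $\vr$. Both operations preserve Assumption \ref{ass}. Finally, $\Pc(A)$ embeds affinely in a Hilbert space, with $\gamma$ as its first coordinate. To prove Theorem \ref{thm:comp} we may therefore assume the following.
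\begin{itemize}
\item[(R)] $A$ is a compact convex subset of a Hilbert space, the functions $b,\sigma\sigma^\top,c,\gamma,\psi$ are affine in $a$, and $\gamma=\gamma(a)$ is $1$-Lipschitz.
\end{itemize}

\paragraph{Smooth subsolutions}
Let $\hat v^n$ be the infimum of $J$ over $n$-particle systems with simple controls. In the next statement the particles may carry a \emph{mark}, taken from a finite set, which is inherited and never changes. All the data, including $\gamma$, may depend on the mark, and $\psi$ may depend continuously on time.

\begin{Proposition}\label{prop:P}
Suppose that Assumption \ref{ass}(i)--(iii) holds with $\gamma_0=1$. If $\lambda_n\in\Nc^n$ and $\lambda_n\to\lambda$, then
\[
\lim_n\hat v^n(t,\lambda_n)=\vr(t,\lambda)=\sup_{V\in\Sc}V(t,\lambda).
\]
\end{Proposition}

\paragraph{Controls on a fixed grid}
Assume (R). Given $h>0$, cover $A$ by finitely many closed sets of diameter at most $h$, and choose a maximizer of $\gamma$ in each. This gives a finite set $A_h\subset A$, which contains a global maximizer of $\gamma$, and a Borel map $r_h:A\to A_h$ such that
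\begin{equation}\label{eq:round}
|r_h(a)-a|\le h,\qquad \gamma(a)\le\gamma(r_h(a))\le\gamma(a)+h .
\end{equation}
Let $v^n_h$ be the infimum of $J$ over $n$-particle systems with $h$-simple, $A_h$-valued controls. In the next two statements, Assumption \ref{ass} and (R) hold, $t<T$, $(T-t)/h$ is an integer, and $\Nc^n\ni\lambda_n\to\lambda$.

\begin{Proposition}\label{prop:R}
We have $\limsup v^n_h(t,\lambda_n)\le\vr(t,\lambda)$ as $h\to0$ and $n\to\infty$, with no relation imposed between $h$ and $n$.
\end{Proposition}

\begin{Proposition}\label{prop:M}
For every viscosity subsolution $u$ and every fixed $h$, we have $u(t,\lambda)\le\liminf_nv^n_h(t,\lambda_n)$.
\end{Proposition}

The three propositions are proved in Appendices \ref{app:P}, \ref{app:R} and \ref{app:M}.

\section{Conclusion}

We have shown that the HJB equation \eqref{eq:hjb} characterizes the value of a controlled superprocess, and that this value is the limit of the optimal values of the particle systems. Neither the branching property nor any smoothness of the value function was needed.

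The main restriction is the form of $\gamma$. In the proof of Proposition \ref{prop:R}, the second population leads by a height of order $h$, whereas the positions of the two populations are only shown to differ by $o(1)$. For a general rate $\gamma(x,\lambda,a)$, this difference could use up the lead. We leave that case open, together with the question of a rate of convergence in Theorem \ref{thm:limit}.

\appendix
\section{Proofs of main results}\label{app:proofs}

\subsection{The free model}

In Appendices A.1--\ref{app:M}, $\gamma$ does not depend on the position. Let $\mathsf B$ be a closed ball containing the range of $(b,\sigma,c)$. The \emph{free model} has actions $k=(a,\fb,\fs,\fc)\in A\times\mathsf B$, drift $\fb$, volatility $\fs$, growth rate $\fc$ and branching rate $\gamma(k)=\gamma(a)$. Its coefficients depend neither on the position nor on the population. Its deviation from the original model is measured by
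\[
\varrho(x,\lambda,k)=|(\fb,\fs,\fc)-(b,\sigma,c)(x,\lambda,a)|^2 .
\]

Growth rates can be changed by Girsanov's theorem for point processes. Suppose that an $n$-particle system has bounded predictable growth rates $c^i$ under $\P$, and let $\tilde c^i$ be another such family. There is an equivalent probability $\P'$ under which the growth rates are $\tilde c^i$ and the other characteristics are unchanged. Only the death intensities change, and they are at least $n\min\gamma/4$. The inequality $r\log(r/r')-r+r'\le(r-r')^2/r'$ bounds the relative entropy, and Pinsker's inequality gives
\begin{equation}\label{eq:girs}
\|\P-\P'\|^2_{\mathrm{TV}}\le C\,\E\int\frac1n\sum_{i\in I_s}|c^i_s-\tilde c^i_s|^2ds .
\end{equation}

The next lemma solves the equations of motion along a given genealogy, in the spirit of \citet[Chapter V]{Perkins}.

\begin{Lemma}\label{lem:restore}
Consider a sequence of free $n$-particle systems, with $n\to\infty$, convergent initial conditions and $\E\,\Gamma[\varrho]\to0$. There are $n$-particle systems of the original model, with the same initial conditions and the same action processes $a^i$, whose costs equal $\E[\Gamma[\psi]+\Psi(\mu_T)]+o(1)$.
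\end{Lemma}

\begin{proof}
Keep the genealogy and the Brownian motions. From the same initial positions, solve
\[
dy^i_s=b(y^i_s,\mu'_s,a^i_s)\,ds+\sigma(y^i_s,\mu'_s,a^i_s)\,dB^i_s,\qquad\mu'_s=\frac1n\sum_{i\in I_s}\delta_{y^i_s}.
\]
Between branching events this is a finite Lipschitz system. Put $Y_s=\frac1n\sum_{i\in I_s}|x^i_s-y^i_s|^2$. Since $\dd(\mu_s,\mu'_s)^2\le|\mu_s|Y_s$, the drift of $Y$ is at most
\[
C(1+|\mu_s|^2)Y_s+\frac Cn\sum_{i\in I_s}\varrho(x^i_s,\mu_s,k^i_s).
\]
Stop when $|\mu_s|$ exceeds a large constant and apply Gronwall's lemma. With the moment bound, this gives $\int_t^TY_s\,ds\to0$ in probability. So the occupation measures of $(x^i,a^i)$ and $(y^i,a^i)$ are asymptotically equal. Since $c$ is bounded and continuous, tightness also gives
\[
\E\int_t^T\frac1n\sum_{i\in I_s}|\fc^i_s-c(y^i_s,\mu'_s,a^i_s)|^2ds\to0 .
\]
Change the growth rates to $c(y^i_s,\mu'_s,a^i_s)$. Then $\mu'$ is a system of the original model, and \eqref{eq:girs} and Remark \ref{rem:occ} give the claim.
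\end{proof}

\subsection{Proof of Proposition \ref{prop:P}}\label{app:P}

For $V\in\Sc$ and any relaxed controlled superprocess, the sum of $V(s,\mu_s)$ and the running cost up to time $s$ is a submartingale. Together with Lemma \ref{lem:comp}, this gives $\sup_\Sc V(t,\lambda)\le\vr(t,\lambda)\le\liminf_n\hat v^n(t,\lambda_n)$. It remains to prove that
\begin{equation}\label{eq:goalP}
\limsup_n\hat v^n(t,\lambda_n)\le\sup_{V\in\Sc}V(t,\lambda).
\end{equation}
If there are marks, we include the mark in $x$. Translations and convolutions then act on the position only.

\medskip\noindent\textbf{\textit{Step 1. Smoothing the particle value.}}
Consider first the free model on a torus, with bounded costs that are Lipschitz in $(t,x,\lambda)$, uniformly in $k$. Extend $\psi$ to negative times by its value at time $0$. Fix $n$, and let $U^h(t,\xi)$ be the value over $h$-simple controls, for $t\in[-1,T]$ and $\xi\in\Nc^n$. Then $|U^h|\le C(1+|\xi|)$. Moreover, with $C$ independent of $h$ and $n$:
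\begin{enumerate}[(a)]
\item moving one particle by a distance $r$ changes $U^h$ by at most $C(1+|\xi|)r/n$;
\item adding one particle changes $U^h$ by at most $C(1+|\xi|)/n$.
\end{enumerate}
For (a), translate the whole family of that particle and keep all actions. For (b), give the added family a fixed action or, in the other direction, simulate the missing family. In each case the cost changes by at most a constant, times $r$ or $1$, times $\sup_s\E[m_s(1+|\mu_s|)]$, where $m_s$ is the mass of the family. By It\^o's formula this supremum is at most $C(1+|\xi|)/n$. Shifting controls in time also gives $|U^h(t,\xi)-U^h(t',\xi)|\le C_n(1+|\xi|)|t-t'|^{1/2}$.

By the Arzel\`a--Ascoli theorem, $U^h$ converges locally uniformly along some sequence $h\to0$. The limit $U$ satisfies the same estimates, and $U\ge\hat v^n$.

For $\xi=\frac1n\sum_{i\le N}\delta_{x_i}$, write $\xi^{\pm i}=\xi\pm\frac1n\delta_{x_i}$ and
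\[
\mathcal A^k_iU(\xi)=\fb\cdot D_{x_i}U+\tfrac12\Tr(\fs\fs^\top D^2_{x_i}U)+\fc\,[U(\xi)-U(\xi^{-i})]+\tfrac{n\gamma}2[U(\xi^{+i})-2U(\xi)+U(\xi^{-i})].
\]
Fix $N$ and actions $k_1,\dots,k_N$. Discrete-time dynamic programming bounds $U^h(t,\xi)$ by the cost of using these actions for one step, plus the expectation of $U^h(t+h,\mu_{t+h})$. Up to an error $o(h)$, that step consists of a Gaussian convolution and at most one branching event. Integrate the inequality against a smooth nonnegative function of $(t,x_1,\dots,x_N)$, and transfer the convolution and the time shift to that function. Dividing by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{eq:distr}
\partial_tU+\sum_{i\le N}\Big(\mathcal A^{k_i}_iU+\frac1n\psi(t,x_i,\xi,k_i)\Big)\ge0
\end{equation}
in the sense of distributions.

Convolve $U$ in each $x_i$ with one and the same Fej\'er kernel, whose first absolute moment is at most $n^{-2}$. Then average smoothly over times slightly earlier than $t$. If the time window is short enough, the resulting function $\tilde U$ satisfies $|\tilde U-U|\le Cn^{-2}(1+|\xi|)^2$ on $[0,T]$.

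The convolution commutes with every term of \eqref{eq:distr} except the cost and the birth terms. The cost term is handled by its Lipschitz continuity. In a birth term, the parent and the child receive the same displacement instead of independent ones. By (a), this changes $U(\xi^{+i})$ by at most $C(1+|\xi|)n^{-3}$ on average. There are $n|\xi|$ birth terms, each with a weight of order $n$. Since $\tilde U$ is smooth and the $k_i$ are arbitrary, we get, pointwise,
\begin{equation}\label{eq:smooth}
\partial_t\tilde U+\sum_{i\le N}\min_k\Big(\mathcal A^k_i\tilde U+\frac1n\psi(t,x_i,\xi,k)\Big)\ge-\frac Cn(1+|\xi|)^2 .
\end{equation}

\medskip\noindent\textbf{\textit{Step 2. Poisson averaging.}}
For a finite measure $\nu$ on the torus, let $n\Pi$ be a Poisson point process with intensity $n\nu$. Put
\[
V_n(t,\nu)=\E\,\tilde U(t,\Pi)=e^{-n|\nu|}\sum_{N\ge0}\frac{n^N}{N!}\int\tilde U\Big(t,\frac1n\sum_{i\le N}\delta_{x_i}\Big)\nu^{\otimes N}(dx).
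\]
The integrands are trigonometric polynomials of fixed degree in each variable, and they grow polynomially in $N$. Hence $V_n$ is an entire function of finitely many Fourier coefficients of $\nu$, and it is smooth in $t$. Its derivatives are
\begin{align*}
\delta_\lambda V_n(x)&=n\,\E\big[\tilde U(\Pi+\tfrac1n\delta_x)-\tilde U(\Pi)\big],\\
\delta^2_\lambda V_n(x,x)&=n^2\,\E\big[\tilde U(\Pi+\tfrac2n\delta_x)-2\tilde U(\Pi+\tfrac1n\delta_x)+\tilde U(\Pi)\big].
\end{align*}
In particular $V_n\in\Dc$. The minimum of an expectation is at least the expectation of the minimum. Mecke's formula $n\int\E f(x,\Pi+\frac1n\delta_x)\,\nu(dx)=\E\sum_if(x_i,\Pi)$ then yields
\[
\Hc V_n(t,\nu)\ge\E\sum_i\min_k\Big(\mathcal A^k_i\tilde U(t,\Pi)+\frac1n\psi(t,x_i,\nu,k)\Big).
\]
A partition of the torus into small cubes shows that $\E\,\dd(\Pi,\nu)^2\le o(1)(1+|\nu|)^2$, uniformly in $\nu$. By \eqref{eq:smooth}, there are therefore $\eps_n\to0$ such that
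\[
\partial_tV_n+\Hc V_n\ge-\eps_n(1+|\nu|)^2,\qquad V_n(T,\nu)\le\Psi(\nu)+\eps_n(1+|\nu|)^2 .
\]
By \eqref{eq:lyap}, $V_n-\eps_ne^{K(T-t)}(1+|\nu|)^2$ belongs to $\Sc$.

Now take $\nu=\lambda$, and use cubes $Q$ of diameter at most $r$ whose boundaries are $\lambda$-null. By (a) and (b),
\[
|U(t,\Pi)-U(t,\lambda_n)|\le C(1+|\Pi|+|\lambda_n|)\Big(r|\lambda_n|+\sum_Q|\Pi(Q)-\lambda_n(Q)|\Big).
\]
Letting $n\to\infty$ and then $r\to0$, we find $V_n(t,\lambda)\ge\hat v^n(t,\lambda_n)-o(1)$. This proves \eqref{eq:goalP} in the present case.

\medskip\noindent\textbf{\textit{Step 3. General costs.}}
Consider the free model on $\R^d$, with continuous costs bounded by $C(1+|\nu|)^p$. Fix $\eps>0$. After the addition of $\eps(1+|\nu|)^{p+1}$, the costs are bounded below. They are then increasing limits of bounded Lipschitz functions $\psi_l$ and $\Psi_l$. The functions $(\psi-\psi_l)^+$ and $(\Psi-\Psi_l)^+$ decrease to zero. By Lemma \ref{lem:comp}, their expected contribution to the cost tends to zero as $l,n\to\infty$, uniformly over the controls. Fix $l$ such that using $\psi_l,\Psi_l$ lowers $\limsup_n\hat v^n(t,\lambda_n)$ by at most $\eps$.

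Let $\pi_R:\R^d\to[-R,R]^d$ act on each coordinate as the $4R$-periodic triangle wave that equals the identity on $[-R,R]$. Evaluate $\psi_l$ and $\Psi_l$ at $\pi_R(x)$ and $\nu\circ\pi_R^{-1}$. This defines bounded Lipschitz costs on a torus. It changes $\Psi_l$, and the $\nu$-integral of $\psi_l$ under any choice of actions, by at most $C_lW_R(\nu)$. For $R$ large, we have $C_lW_R(\lambda)\le\eps$, and by Lemma \ref{lem:comp} the upper limit of the values changes by at most $\eps$.

Step 2 provides a smooth subsolution $V$ for the periodic costs with $V(t,\lambda)\ge\limsup_n\hat v^n(t,\lambda_n)-3\eps$. By \eqref{eq:lyap}, the function
\[
V-e^{K(T-t)}\big(\eps(1+|\nu|)^{p+2}+C_lW_R(\nu)\big)
\]
is a smooth subsolution for the costs $\psi,\Psi$. Since $K$ does not depend on $\eps$, \eqref{eq:goalP} follows for the free model.

\medskip\noindent\textbf{\textit{Step 4. General coefficients.}}
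Give the free model the running cost $\psi+\Lambda\varrho$. Its Hamiltonian is at most $\Hc$, because one may choose $(\fb,\fs,\fc)=(b,\sigma,c)(x,\lambda,a)$. Its smooth subsolutions therefore belong to $\Sc$. By Step 3, for all large $n$ there are free systems with simple controls such that
\[
\E\big[\Gamma[\psi+\Lambda\varrho]+\Psi(\mu_T)\big]\le\sup_{V\in\Sc}V(t,\lambda)+1/\Lambda .
\]
The moment bound gives $\E\,\Gamma[\varrho]\le C/\Lambda$. Let $\Lambda$ tend to infinity slowly with $n$, and apply Lemma \ref{lem:restore}. The resulting controls are still simple, so \eqref{eq:goalP} holds. \qed

\subsection{Proof of Proposition \ref{prop:R}}\label{app:R}

We may take $t=0$. It suffices to show that every sequence $(h,n)\to(0,\infty)$ has a subsequence along which the inequality holds.

\medskip\noindent\textbf{\textit{Step 1. Nearly optimal actions that vary slowly.}}
Take an optimal relaxed controlled superprocess, and let $\mathfrak m=\P(d\omega)\Gamma(\omega;ds,dx,da)$. Let $a^*(s,x,\mu_s)$ be the conditional mean of $a$ given $(s,x,\mu_s)$ under this finite measure. Put $k^*(s,x,\nu)=(a^*,(b,\sigma,c)(x,\nu,a^*))$. Given $\Lambda\ge1$, choose a bounded Lipschitz function $k_\Lambda(s,x,\nu)$, with values in the ambient Hilbert space, such that $\int|k^*-k_\Lambda|\,d\mathfrak m\le\Lambda^{-2}$. Give the free model the running cost
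\[
\psi+\Lambda\varrho+\Lambda|k-k_\Lambda(s,x,\nu)| .
\]
Let $V$ be a smooth subsolution of this problem, and apply Dynkin's formula to $V$ along the optimal process. By (R), the action $a$ may be replaced by $a^*$ in the expectations. The free action $k^*$ has the same generator as $a^*$, and $\varrho$ vanishes at $k^*$. Hence $V(0,\lambda)\le\vr(0,\lambda)+1/\Lambda$.

By Proposition \ref{prop:P}, for large $n$ there are free systems started from $\lambda_n$, with simple controls, whose penalized cost is at most $\vr(0,\lambda)+2/\Lambda$. By discrete-time dynamic programming, their actions can be taken to be Borel functions of the configuration at the last grid time. Their grids are unrelated to $h$. The moment bound gives $\E\,\Gamma[\varrho+|k-k_\Lambda|]\le C/\Lambda$.

Let $e^i_s=|k^i_s-k_\Lambda(s,x^i_s,\mu_s)|$. Then
\[
|k^i_s-k^i_{s-r}|\le e^i_s+e^i_{s-r}+C_\Lambda\big(r+|x^i_s-x^i_{s-r}|+\dd(\mu_s,\mu_{s-r})\big).
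\]
We apply $\E\int_r^T\frac1n\sum_{i\in I_s}(\cdot)\,ds$ to both sides. A particle has on average at most $e^{Cr}$ descendants after a time $r$, so the first two terms contribute at most $C/\Lambda$. For fixed $\Lambda$, the contribution of the last term vanishes as $r\to0$ and $n\to\infty$, by Lemma \ref{lem:comp}. A diagonal choice of $\Lambda$ gives a subsequence, and free systems along it, such that
\begin{gather}
\limsup\E\big[\Gamma[\psi]+\Psi(\mu_T)\big]\le\vr(0,\lambda),\qquad\E\,\Gamma[\varrho]\to0,\label{eq:near}\\
\sup_{r\le\sqrt h}\ \E\int_r^T\frac1n\sum_{i\in I_s}|k^i_s-k^i_{s-r}|\,ds\to0 .\label{eq:slow}
\end{gather}
We call these the \emph{first systems}. We continue them after time $T$ with one fixed action.

\medskip\noindent\textbf{\textit{Step 2. Running a control on a fixed forest.}}
Under a probability $\Q$, attach to each initial particle an independent binary branching Brownian motion $\beta$, with splitting and death rates $n/2$. We regard the result as a forest and call its time parameter the \emph{height}. Write $dp$ for the length measure, and $[o,p]$ for the ancestral line of a point $p$. Suppose that an action $k(p)$ is attached to each point, piecewise constantly along lines of descent. Define the time and the position of $p$ by
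\[
\ft(p)=\int_{[o,p]}\frac{dp'}{\gamma(k)},\qquad x(p)=x(o)+\int_{[o,p]}\Big(\frac{\fb}{\gamma(k)}\,dp'+\frac{\fs}{\sqrt{\gamma(k)}}\,d\beta\Big).
\]
The particles alive at time $s$ are the points with $\ft(p)=s$. The part \emph{revealed} at time $s$ is $\{\ft\le s\}$, together with the values of $\beta$ on it.

Suppose that the actions are attached step by step, on a deterministic time grid. At each grid time, every living particle receives an action that is a measurable function of the revealed part. This action is used on its subtree until the next grid time. Then, given the part revealed at a grid time, the subtrees above the living particles are independent branching Brownian motions. This follows by induction: given the revealed part, the next step uncovers each subtree up to a deterministic height, where the ordinary branching property applies. We thus obtain a free particle system, except that its growth rates are zero.

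Put $H=(T+1)\max\gamma$ and $T'=H/\min\gamma$. Any such system stays below height $H$ until time $T+1$, and it has revealed the forest up to height $H$ by time $T'$. Below height $H$, the growth rates $\fc$ are restored by the Girsanov density
\[
\mathcal Z[k]=\exp\Big(\int\frac{\fc(p)}{\gamma(k(p))}\,dp\Big)\prod_{\text{deaths }p}\Big(1-\frac{2\fc(p)}{n\gamma(k(p))}\Big),
\]
where the integral and the product run over heights at most $H$. We realize the first system in this way, under $\P=\mathcal Z[k]\,\Q$.

\medskip\noindent\textbf{\textit{Step 3. The second system.}}
Extend $r_h$ to $A\times\mathsf B$ by letting it act on the first component only. Fix $k_+\in A_h\times\mathsf B$ with maximal $\gamma$. To a path of actions $(k_s)_{s\ge0}$, associate the path
\[
k'_s=k_+\ \text{ on }[0,h),\qquad k'_s=r_h\Big(\frac1h\int_{(l-1)h}^{lh}k_r\,dr\Big)\ \text{ on }[lh,(l+1)h),\quad l\ge1 .
\]
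Let $S(s)=\int_0^s\gamma(k_r)\,dr$ and $S'(s)=\int_0^s\gamma(k'_r)\,dr$ be the heights reached at time $s$. Since $\gamma$ is affine, \eqref{eq:round} shows that $S'(lh)-S((l-1)h)-h\max\gamma$ lies in $[0,lh^2]$. Consequently
\begin{equation}\label{eq:ahead}
S'(lh)\ge S(lh)\ \text{ for all }l,\qquad|S'-S|\le Ch\ \text{ on }[0,T'+1].
\end{equation}
Let $\vartheta_s=(S')^{-1}(S(s))$ and $\hat k_s=k'_{\vartheta_s}$. If $\vartheta_s\ge lh$, then $S(s)\ge S'(lh)\ge S(lh)$, so $s\ge lh$. It follows that $\vartheta_s$ and $\hat k_s$ depend only on $(k_r)_{r<s}$.

We can therefore apply this transformation along every line of descent of the first system, and the results agree on common ancestral segments. This attaches a second action $k'(p)$ to each point of the forest, and hence a second time $\ft'(p)$ and a second position $x'(p)$. We call the result the \emph{second system}. It has two adaptedness properties.

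\emph{The second system has an $h$-simple control in its own filtration.} Indeed, by \eqref{eq:ahead}, we have $\{\ft\le lh\}\subset\{\ft'\le lh\}$ for every realization of the forest. The first system up to time $lh$ can thus be recomputed from the part that the second system has revealed at time $lh$. This determines the actions of the second system on $[lh,(l+1)h)$. By Step 2, under $\P'=\mathcal Z[k']\,\Q$ it is a free $n$-particle system on $[0,T]$. It starts from $\lambda_n$, and its control is $h$-simple with first component in $A_h$.

\emph{The second actions are also predictable for the first system.} If particle $i$ of the first system is at the point $p$ at time $s$, then $k'(p)=\hat k^i_s$ and $\ft'(p)=\vartheta^i_s$. Both depend only on the earlier actions along its ancestral line. We can therefore use the stochastic calculus of the first system. We have $\dot\vartheta^i_s=\gamma(k^i_s)/\gamma(\hat k^i_s)$, and $\hat x^i_s:=x'(p)$ satisfies
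\begin{equation}\label{eq:shadow}
d\hat x^i_s=\hat\fb^i_s\,\dot\vartheta^i_s\,ds+\hat\fs^i_s\,(\dot\vartheta^i_s)^{1/2}dB^i_s,
\end{equation}
where $B^i$ is the Brownian motion that drives $x^i$. Moreover, $\mathcal Z[k']$ is the Girsanov density that gives the first system the growth rates $\hat\fc^i_s\dot\vartheta^i_s$ below height $H$.

\medskip\noindent\textbf{\textit{Step 4. The two systems are close.}}
By \eqref{eq:ahead}, $|\vartheta^i_s-s|\le Ch$ on $[0,T']$. For $s\ge Ch$, the action $\hat k^i_s$ is within $h$ of an average of $k^i$ over a subinterval of $[s-Ch,s]$ of length $h$. Hence
\[
|\hat k^i_s-k^i_s|\le h+\frac1h\int_0^{Ch}|k^i_s-k^i_{s-r}|\,dr .
\]
The time intervals $[0,Ch]$ and $[T,T+Ch]$ contribute $O(h)$, and the actions are constant after $T$. So \eqref{eq:slow} gives
\[
\E^\P\int_0^{T'}\frac1n\sum_{i\in I_s}\big(|\hat k^i_s-k^i_s|+|\dot\vartheta^i_s-1|\big)\,ds\to0 .
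\]
The terms in this sum are bounded, so the same holds for their squares. Then \eqref{eq:girs} gives $\|\P-\P'\|_{\mathrm{TV}}\to0$. By \eqref{eq:shadow}, It\^o's formula and Gronwall's lemma, we also have
\[
\sup_{s\le T'}\E^\P\frac1n\sum_{i\in I_s}|\hat x^i_s-x^i_s|^2\to0 .
\]
Let $\Gamma'$ be the occupation measure of the second system on $[0,T]$. A change of variables along each edge of the forest gives
\[
\la f,\Gamma'\ra=\int_0^{T'}\frac1n\sum_{i\in I_s}f(\vartheta^i_s,\hat x^i_s,\hat k^i_s)\,\dot\vartheta^i_s\,\1_{\{\vartheta^i_s\le T\}}\,ds .
\]
Thus $\la f,\Gamma'-\Gamma\ra\to0$ in probability for every bounded Lipschitz $f$. By Remark \ref{rem:occ}, the second systems satisfy \eqref{eq:near} under $\P'$. Lemma \ref{lem:restore} turns them into systems of the original model with $h$-simple, $A_h$-valued controls, whose costs are at most $\vr(0,\lambda)+o(1)$. \qed

\subsection{Proof of Proposition \ref{prop:M}}\label{app:M}

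Write $A_h=\{a_1,\dots,a_m\}$ and $\gamma_j=\gamma(a_j)$. During one time step, the index of the action is an inherited mark. A marked measure is an element $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^m)$ of $\Mc^m$, and we call it a \emph{marking} of $\lambda=\sum_j\lambda^j$.

\begin{Lemma}\label{lem:marks}
Let $u$ be a viscosity subsolution and let $t_1\le T$. Let $\Phi(t,\boldsymbol\lambda)=F(t,\sum_j\la f_j,\lambda^j\ra)$ have polynomial growth, with $f_j\in C^2_b(\R^d;\R^\ell)$ and $F\in C^{1,2}$. Write $\theta=DF$, $M=D^2F$ and $g_j=\theta\cdot f_j$. Suppose that $\Phi(t_1,\boldsymbol\lambda)\ge u(t_1,\lambda)$ for all $\boldsymbol\lambda$, and that on $[0,t_1]\times\Mc^m$
\begin{equation}\label{eq:super}
\partial_t\Phi+\sum_j\int\Big(L^{\lambda,a_j}g_j+\frac{\gamma_j}2f_j^\top Mf_j+\psi(\cdot,\lambda,a_j)\Big)d\lambda^j\le0 .
\end{equation}
Then $u(t,\lambda)\le\Phi(t,\boldsymbol\lambda)$ on $[0,t_1]\times\Mc^m$.
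\end{Lemma}

\begin{proof}
Suppose that $u>\Phi$ at some point $y_0$. Add $\iota e^{K(T-t)}(1+|\lambda|)^p$ to $\Phi$, with $p$ large and $\iota>0$ small. By \eqref{eq:lyap}, we may then assume that the left side of \eqref{eq:super} is at most $-\iota$, that $u-\Phi\to-\infty$ as $|\lambda|\to\infty$, and that still $u>\Phi$ at $y_0$. On the set $\{u\ge\Phi\}$, both $|\lambda|$ and $|\theta|$ are bounded by a constant $C_1$. Below, the constants $C$ and $C_0$ depend only on the data, $m$, $\Phi$ and $C_1$.

\medskip\noindent\textbf{\textit{Step 1. An entropic penalty.}}
For $\lambda^j=q_j\lambda$, let $\Ent(\boldsymbol\lambda)=\int\sum_jq_j\log(mq_j)\,d\lambda$. This is a relative entropy, so it is lower semicontinuous, and $0\le\Ent\le|\lambda|\log m$. Let $\Theta\in\Dc$ be nonnegative, with $\Theta<u-\Phi$ at $y_0$. It will be chosen in Step 3, independently of $\eps$. For small $\eps>0$, Lemma \ref{lem:var} gives $\chi\ge0$ with $\|\chi\|_{C^2}\le\eps$ such that
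\[
u-\Phi-\eps\Ent-\Theta-\la\chi,\cdot\ra
\]
attains a positive maximum at some point $(t,\boldsymbol\lambda)$. Necessarily $t<t_1$ and $|\lambda|,|\theta|\le C_1$. From now on, $\theta$, $M$ and $g_j$ are evaluated at this point.

The marking $\boldsymbol\lambda$ minimizes $\Phi+\eps\Ent$ among the markings of $\lambda$. Since $\Ent$ is convex, it also minimizes the linearized functional $\sum_j\la g_j,\lambda^j\ra+\eps\Ent$. Hence $\lambda^j=q_j\lambda$, where
\[
q_j=\frac1me^{(g-g_j)/\eps},\qquad g=-\eps\log\Big(\frac1m\sum_je^{-g_j/\eps}\Big).
\]
These formulas define $q_j$ and $g$ as functions in $C^2_b(\R^d)$.

\medskip\noindent\textbf{\textit{Step 2. A test function for $u$.}}
Set
\[
\bar f=\sum_jq_jf_j,\qquad\hat f=\frac{\sum_jq_j\gamma_jf_j}{\sum_jq_j\gamma_j},\qquad\Sigma_\nu=\int\sum_jq_j(f_j-\bar f)(f_j-\bar f)^\top d\nu,\qquad\Sigma=\Sigma_\lambda .
\]
For $\nu\in\Mc$ and small $\omega\in\R^\ell$, mark $\nu$ with the weights $q_j(1+\omega\cdot(f_j-\bar f))$. The argument of $F$ is then $z=\la\bar f,\nu\ra+\Sigma_\nu\omega$. Since $\log(1+y)\le y$, the value of $\Phi+\eps\Ent$ at time $s$ and at this marking is at most
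\[
\phi(s,\nu,\omega):=F(s,z)-\theta\cdot z+\la g,\nu\ra+\eps\,\omega^\top\Sigma_\nu\omega,
\]
with equality at $(t,\lambda,0)$. In particular, $\phi(t,\lambda,\cdot)$ has a local minimum at $0$. Let $\Sigma^+$ be the pseudo-inverse of $\Sigma$. The second-order condition reads
\begin{equation}\label{eq:second}
y^\top My\ge-2\eps\,y^\top\Sigma^+y\qquad\text{for $y$ in the range of }\Sigma .
\end{equation}
Since all the $q_j$ are positive, this range contains all differences $f_j(x)-f_l(x)$, for $\lambda$-a.e.\ $x$.

Now substitute $\omega(\nu)=\Sigma^+\la\hat f-\bar f,\nu-\lambda\ra$, and write $\phi(s,\nu)$ for the resulting cylindrical function. Then $u-\phi-\Theta-\la\chi,\cdot\ra$ has a local maximum at $(t,\lambda)$. At this point $DF=\theta$ and $\omega=0$. Hence $\partial_t\phi=\partial_t\Phi$, $\delta_\lambda\phi=g$ and, for $\lambda$-a.e.\ $x$,
\[
\delta^2_\lambda\phi(x,x)=\hat f^\top M\hat f+2\eps(\hat f-\bar f)^\top\Sigma^+(\hat f-\bar f).
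\]
Apply \eqref{eq:second} to $y=f_j-\hat f$, and use $\sum_jq_j\gamma_j(f_j-\hat f)=0$. This gives
\[
\sum_jq_j\gamma_j\big(\delta^2_\lambda\phi(x,x)-f_j^\top Mf_j\big)\le2\eps\sum_jq_j\gamma_j(f_j-\bar f)^\top\Sigma^+(f_j-\bar f).
\]
The $\lambda$-integral of the right side is at most $2\eps\max\gamma\,\Tr(\Sigma^+\Sigma)\le2\eps\ell\max\gamma$.

We turn to the spatial terms. Put $g_{jl}=g_j-g_l$. We have $q_j|g-g_j|=\eps q_j|\log(mq_j)|\le C\eps$, and
\[
Dg=\sum_lq_lDg_l,\qquad D^2g=\sum_lq_lD^2g_l-\frac1{2\eps}\sum_{j,l}q_jq_l\,Dg_{jl}Dg_{jl}^\top .
\]
Ellipticity and Young's inequality give, for any $r>0$,
\[
\sum_jq_jL^{\lambda,a_j}(g-g_j)\le C\eps+\sum_{j,l}q_jq_l\Big(C|D^2g_{jl}|-\frac\kappa{8\eps}|Dg_{jl}|^2\Big)\le C\big(\eps+r+\1_{B(\theta,\eps)}\big),
\]
where $B(\theta,\eps)=\bigcup_{j,l}\{|D^2g_{jl}|\ge r,\ |Dg_{jl}|^2\le C\eps\}$.

Write the subsolution inequality at $(t,\lambda)$. At each $x$, bound the minimum over $a$ by the average over the actions $a_j$ with weights $q_j(x)$. Subtracting the strict form of \eqref{eq:super}, we obtain
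\begin{equation}\label{eq:contr}
\iota\le C_0\big(\eps+r+\lambda(B(\theta,\eps))\big)+\Gc\Theta(t,\lambda),\qquad\Gc\Theta:=\partial_t\Theta+\int\max_a\Lb\Theta\,d\lambda .
\end{equation}

\medskip\noindent\textbf{\textit{Step 3. Choice of $\Theta$.}}
Fix $r=\iota/(4C_0)$. Fix $\Lambda$ such that $C_0y-\Lambda y^{\ell+1}\le\iota/4$ for all $y\ge0$. Let $\Theta_1=2C_0e^{K(T-t)}\la\zeta_R,\lambda\ra$, with $R$ so large that $\Theta_1<u-\Phi$ at $y_0$. By \eqref{eq:lyap}, $\Gc\Theta_1\le-C_0\lambda(|x|>R)$.

Let $Z$ be the set of points $(x_0,\dots,x_\ell)$, with all $|x_i|\le R$, whose components lie in one common set $B(\theta',0)$ with $|\theta'|\le C_1$. This set is compact. It is also Lebesgue-null. Indeed, each $x_i$ solves an equation $\theta'\cdot\partial_e(f_j-f_l)(x_i)=0$, for some $j$, $l$ and some coordinate direction $e$, and the left side has a nonzero gradient in $x_i$. For each of the finitely many choices of indices, these $\ell+1$ equations define a $C^1$ submanifold of $\R^\ell\times\R^{(\ell+1)d}$ of dimension $(\ell+1)d-1$. Its projection on $\R^{(\ell+1)d}$ is null.

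Given $\eta>0$, let $G$ and $O\supset Z$ be as in Lemma \ref{lem:barrier}, and put $\Theta_2=\Lambda\la G,\lambda^{\otimes(\ell+1)}\ra$. Then $\Theta_2\in\Dc$, because $G$ is a trigonometric polynomial. The growth and branching terms of $\Lb\Theta_2$ involve no derivative of $G$. So, for $|\lambda|\le C_1$,
\[
\Gc\Theta_2\le C\Lambda\eta-\Lambda\,\lambda^{\otimes(\ell+1)}(O).
\]
Choose $\eta$ so small that $C\Lambda\eta\le\iota/4$ and that $\Theta:=\Theta_1+\Theta_2<u-\Phi$ at $y_0$.

By compactness, for small $\eps$ the set $(B(\theta',\eps)\cap\{|x|\le R\})^{\ell+1}$ is contained in $O$ for every $|\theta'|\le C_1$. With $y=\lambda(B(\theta,\eps)\cap\{|x|\le R\})$, inequality \eqref{eq:contr} gives
\[
\iota\le C_0\eps+\tfrac\iota2+C_0y-\Lambda y^{\ell+1}\le C_0\eps+\tfrac{3\iota}4 .
\]
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
We prove the inequality for all convergent sequences $\lambda_n$, and along all subsequences of $n$, by backward induction on the grid. It holds at time $T$. Suppose that it holds at time $t_1=t+h$.

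Once the marks are chosen, the marked particle system on $[t,t_1]$ is unique in law. Dynamic programming gives markings $\boldsymbol\lambda_n$ of $\lambda_n$ such that
\[
v^n_h(t,\lambda_n)=\E\big[\Gamma^n[\psi]+v^n_h(t_1,\mu^n_{t_1})\big],
\]
where $\Gamma^n$ is restricted to $[t,t_1]$. Pass to a subsequence that realizes the lower limit, along which $\boldsymbol\lambda_n\to\boldsymbol\lambda$ and $(\mu^n,\Gamma^n)\to(\mu,\Gamma)$ in law. Skorokhod's representation, Fatou's lemma, the moment bound and the induction hypothesis give
\[
\liminf_nv^n_h(t,\lambda_n)\ge\E\big[\Gamma[\psi]+u(t_1,\mu_{t_1})\big].
\]

Let $\Xi\ge u(t_1,\cdot)$ be continuous with polynomial growth. Apply Proposition \ref{prop:P} to the marked model, which has a single action, with horizon $t_1$ and costs $-\psi$ and $-\Xi$. The negatives of its smooth subsolutions satisfy the hypotheses of Lemma \ref{lem:marks}. The infimum of their values at $(t,\boldsymbol\lambda)$ is $\lim_n\E[\Gamma^n[\psi]+\Xi(\mu^n_{t_1})]$. Therefore
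\[
u(t,\lambda)\le\E\big[\Gamma[\psi]+\Xi(\mu_{t_1})\big].
\]
Letting $\Xi$ decrease to $u(t_1,\cdot)$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}\label{app:comp}

We may assume (R). Propositions \ref{prop:M} and \ref{prop:R} give $u\le\vr$. Proposition \ref{prop:P} gives $\vr=\sup_\Sc V$. It remains to show that $V\le w$ for each $V\in\Sc$.

Suppose not, and subtract $\iota e^{K(T-t)}(1+|\lambda|)^p$ from $V$, with $p$ large and $\iota>0$ small. We may then assume that $\partial_tV+\Hc V\ge\iota$, that $V-w\to-\infty$ as $|\lambda|\to\infty$, and that $\sup(V-w)>0$. By Lemma \ref{lem:var}, there are functions $\chi\geq0$, arbitrarily small in $C^2$, such that $V-\la\chi,\cdot\ra-w$ attains a positive maximum. At the maximum point, $t<T$ and $|\lambda|$ is bounded independently of $\chi$. The supersolution inequality gives $\iota\le C\|\chi\|_{C^2}$, which is a contradiction. \qed

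\subsection{Proof of Theorems \ref{thm:value} and \ref{thm:limit}}\label{app:value}

We return to the original $A$ and $\gamma$. The reductions of Section \ref{sec:steps} preserve $\Sc$, so we already know that $\vr=\sup_\Sc V$. We now use half-relaxed limits, as in \citet{BS}.

\medskip\noindent\textbf{\textit{Step 1. Two schemes.}}
Consider the maps from $\R^d$ to a fixed countable dense subset of $A$ that are constant on each of finitely many disjoint dyadic cubes, and constant outside their union. Enumerate them as $\fa_1,\fa_2,\dots$. For such a map $\fa$, let $\bar\fa$ be the set-valued map whose graph is the closure of the graph of $\fa$. It differs from $\fa$ only on a compact Lebesgue-null set $Z$.

Apply Dynkin's formula to $\la G,\mu_s\ra$, with $G$ from Lemma \ref{lem:barrier}, and let $\eta\to0$. This shows that $\E\int_t^T\mu_s(Z)\,ds=0$ for every relaxed controlled superprocess. Hence a relaxed control carried by the graph of $\bar\fa$ coincides with the feedback $\fa$.

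This observation applies to limits of superprocesses with feedback $\fa$. It also applies to limits of particle systems in which the particles receive the actions $\fa(x^i)$ at the times of a grid with vanishing mesh. By Lemma \ref{lem:comp}, the laws of superprocesses with feedback $\fa$ and initial state $\lambda$ thus form a nonempty compact set, which is upper semicontinuous in $\lambda$. We select one of them in a Borel way \citep[Section 12.1]{SV}.

For $t<T$, let $t^+$ be the first multiple of $T/n$ greater than $t$. Define $u_n(T,\cdot)=\Psi$ and
\[
u_n(t,\lambda)=\min_{j\le n}\E^{t,\lambda,\fa_j}\big[\Gamma[\psi\1_{[t,t^+]}]+u_n(t^+,\mu_{t^+})\big].
\]
In the first scheme, the expectation refers to the selected superprocess. In the second, $\lambda\in\Nc^n$, and it refers to the $n$-particle system that receives the actions $\fa_j(x^i_t)$ at time $t$. By concatenation, $u_n$ is the cost of a piecewise constant feedback control in the first scheme, and of a particle system in the second. So $u_n\ge v$ or $u_n\ge v^n$ respectively, and $u_n$ has polynomial growth uniformly in $n$.

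\medskip\noindent\textbf{\textit{Step 2. The upper limit is a subsolution.}}
For either scheme, let $u(t,\lambda)$ be the upper limit of $u_n(t',\lambda')$ as $n\to\infty$ and $(t',\lambda')\to(t,\lambda)$. This function is upper semicontinuous. Lemma \ref{lem:comp} gives $u\ge\vr$ and $u(T,\cdot)=\Psi$.

Fix $\fa$ and $t<t_1<T$. Use $\fa$ at every step up to the grid time closest to $t_1$, and pass to the limit. We obtain a superprocess with feedback $\fa$, started from $(t,\lambda)$, such that
\begin{equation}\label{eq:subdpp}
u(t,\lambda)\le\E\big[\Gamma[\psi\1_{[t,t_1]}]+u(t_1,\mu_{t_1})\big].
\end{equation}

Suppose that $u-\phi$ has a local maximum at $(t,\lambda)$. The weak topology is generated by $C^2_b$. So we can make the maximum global by adding to $\phi(s,\nu)$ a large multiple of $|s-t|^2+\sum_i\la f_i,\nu-\lambda\ra^{2p}$. Here $p\ge2$ is large, and the finitely many $f_i\in C^2_b$ include the constant $1$. The derivatives of $\phi$ at $(t,\lambda)$ do not change. Then \eqref{eq:subdpp} and Dynkin's formula give $\E\int_t^{t_1}\Upsilon(s,\mu_s)\,ds\ge0$, where
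\[
\Upsilon(s,\nu)=\partial_t\phi(s,\nu)+\int\max_{a\in\bar\fa(x)}(\Lb\phi+\psi)(s,x,\nu,a)\,\nu(dx).
\]
The function $\Upsilon$ is upper semicontinuous with polynomial growth. Dividing by $t_1-t$ and letting $t_1\downarrow t$, we get $\Upsilon(t,\lambda)\ge0$ from Lemma \ref{lem:comp}. At $(t,\lambda)$, the function $\Lb\phi+\psi$ is bounded and continuous in $(x,a)$. We can therefore choose $\fa$ so that $\Upsilon(t,\lambda)$ is arbitrarily close to $(\partial_t\phi+\Hc\phi)(t,\lambda)$. Hence $u$ is a viscosity subsolution.

Theorem \ref{thm:comp} now gives $u=\vr$. Thus $\vr$ is an upper semicontinuous subsolution. It is also lower semicontinuous, as a supremum of continuous functions. The first scheme gives $\vr\le v\le u=\vr$, together with the claim on piecewise constant controls. The second gives $\limsup_nv^n(t_n,\lambda_n)\le\vr(t,\lambda)$. The lower bound and the statement on limit points follow from Lemma \ref{lem:comp}. This proves Theorem \ref{thm:limit}.

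\medskip\noindent\textbf{\textit{Step 3. The value is a supersolution.}}
Take an optimal relaxed controlled superprocess started from $(t,\lambda)$, and let $t_1>t$. For each $V\in\Sc$, the conditional expectation at time $t_1$ of the remaining cost is at least $V(t_1,\mu_{t_1})$. By the Lindel\"of property, $\vr$ is the supremum of a countable subfamily of $\Sc$. Therefore
\[
\vr(t,\lambda)\ge\E\big[\Gamma[\psi\1_{[t,t_1]}]+\vr(t_1,\mu_{t_1})\big].
\]
If $\vr-\phi$ has a local minimum at $(t,\lambda)$, we make it global as in Step 2. We then obtain $\E\int_t^{t_1}(\partial_t\phi+\Hc\phi)(s,\mu_s)\,ds\le0$. Dividing by $t_1-t$ and letting $t_1\downarrow t$ gives the supersolution inequality. Uniqueness follows from Theorem \ref{thm:comp}, and Theorem \ref{thm:value} is proved. \qed

\section{Technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The argument is standard \citep[see, e.g.,][]{Perkins,EKNJ}. For $f\in C^2_b$, the drift and the predictable bracket of $\la f,\mu_s\ra$ have densities bounded by $C_f|\mu_s|$. For a particle system, the jumps are at most $\|f\|_\infty/n$. Taking $f=1$, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give the moment bound.

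The process $e^{-Ks}\la\zeta_R,\mu_s\ra$ is a nonnegative supermartingale, and $\sup_j\la\zeta_R,\lambda_j\ra\to0$ as $R\to\infty$. This gives compact containment. Extend the paths as constants before $t_j$. The criteria of Aldous and Jakubowski then give tightness of $\mu^j$ in the Skorokhod space, with continuous limits. Since $A$ is compact, $\Gamma^j$ is tight as well.

By Taylor's formula, the particle generator applied to $\phi\in\Dc$ differs from $\frac1n\sum_i\Lb\phi(s,x^i_s,\mu_s,a^i_s)$ by $o(1)$, uniformly on sets of bounded mass. The martingale problem therefore passes to the limit, first for truncated $\phi$ and then by localization. Disintegration of the limiting $\Gamma$ gives the kernel $q$. The costs converge by continuity and uniform integrability.
\end{proof}

The next lemma is a variational principle in the manner of \citet{BP}. As before, $\lambda=\sum_j\lambda^j$.

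\begin{Lemma}\label{lem:var}
Let $P:[0,t_1]\times\Mc^m\to\R$ be upper semicontinuous and bounded above, with $P\to-\infty$ as $|\lambda|\to\infty$. There are functions $\chi\ge0$, of arbitrarily small $C^2_b$ norm, such that $P-\la\chi,\lambda\ra$ attains its maximum.
\end{Lemma}

\begin{proof}
For $R\ge1$, choose $\chi_R:\R^d\to[0,1]$ equal to $0$ on $\{|x|\le R\}$ and to $1$ on $\{|x|\ge R+1\}$, with $C^2$ norm bounded uniformly in $R$. Put $\eps_j=\eps2^{-j}$ and $P_0=P$. For $j\ge1$, choose $y_j=(s_j,\boldsymbol\lambda_j)$ with $P_{j-1}(y_j)\ge\sup P_{j-1}-\eps_j^2$. Then choose $R_j$ with $\la\chi_{R_j},\lambda_j\ra\le\eps_j$, and set $P_j=P_{j-1}-\eps_j\la\chi_{R_j},\cdot\ra$.

We have $P_j(y_j)\ge\sup P_{j-1}-2\eps_j^2$. For $l\ge j$, it follows that
\[
\sup P_{j-1}-3\eps_j^2\le P_l(y_l)\le\sup P_{j-1}-\eps_j\la\chi_{R_j},\lambda_l\ra .
\]
Hence the masses $|\lambda_l|$ are bounded and $\la\chi_{R_j},\lambda_l\ra\le3\eps_j$. So $(y_l)$ has a limit point $y$. Let $\chi=\sum_j\eps_j\chi_{R_j}$ and $P_\infty=P-\la\chi,\cdot\ra$. For each $j$, upper semicontinuity gives $P_j(y)\ge\liminf_lP_l(y_l)\ge\sup P_\infty$. Letting $j\to\infty$ shows that $y$ maximizes $P_\infty$.
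\end{proof}

\begin{Lemma}\label{lem:barrier}
Let $Z\subset\R^N$ be compact and Lebesgue-null, and let $\eta>0$ and $0<\kappa\le K_0$. There are an open set $O\supset Z$ and a trigonometric polynomial $G$ such that $0\le G\le\eta$ and
\[
\fb\cdot DG+\tfrac12\Tr(\mathsf aD^2G)\le\eta-\1_O\qquad\text{whenever }\ |\fb|\le K_0,\quad\kappa I\le\mathsf a\le K_0I .
\]
\end{Lemma}

\begin{proof}
Regard $Z$ as a subset of a large torus. Let $\chi$ be smooth, with $0\le\chi\le1$, and equal to $1$ on a neighborhood $O$ of $Z$. The uniformly elliptic Bellman equation
\[
G-\sup_{\mathsf a,\fb}\big\{\fb\cdot DG+\tfrac12\Tr(\mathsf aD^2G)\big\}=\chi
\]
has a $C^2$ solution on the torus, by the Evans--Krylov theorem \citep[Chapter 6]{Krylov87}. This solution is the supremum of $\E\int_0^\infty e^{-s}\chi(X_s)\,ds$ over It\^o processes $X$ with coefficients in the given ranges. Krylov's estimate \citep[Chapter 2]{Krylov80} bounds these expectations by $C\|\chi\|_{L^{N+1}}$, with $C$ independent of $\chi$. Since $Z$ is compact and null, we can choose $\chi$ such that $0\le G\le\eta/2$. It remains to approximate $G+\eta/4$ in $C^2$ by a trigonometric polynomial.
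\end{proof}

\end{document}
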